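\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ub}{\overline U}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ind}{\mathbf 1}

\title[First order hydrodynamic expansion of granular gases]{First order hydrodynamic expansion of granular gases beyond shocks in dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inelastic Boltzmann equation on the line when the Knudsen number $\eps$ is small. Jabin and Rey showed that its limit points solve the pressureless Euler system. We identify the next term, of order $\eps$, both before and after mass concentrates. It is determined by the initial cooling layer alone. We also obtain the optimal error for general data with a moment of any order $q>1$, uniformly in the restitution coefficient, and convergence when the first moments are only uniformly integrable. The main tool is a Harnack-type estimate in the mass variable.
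\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of particles which move on a line and lose energy when they collide is described by a distribution $f_\eps(t,x,v)\ge0$ solving
\begin{equation}\label{boltz}
\partial_tf_\eps+v\,\partial_xf_\eps=\frac1\eps\,\Q_\alpha(f_\eps,f_\eps),\qquad f_\eps(0)=f_\eps^0 .
\end{equation}
Here $\eps>0$ is the Knudsen number and $\alpha\in[0,1)$ is the restitution coefficient. The moments
\[
(\rho_\eps,\ \rho_\eps u_\eps,\ E_\eps)=\int_\R(1,\ v,\ v^2)\,f_\eps\,dv
\]
satisfy $\partial_t\rho_\eps+\partial_x(\rho_\eps u_\eps)=0$ and $\partial_t(\rho_\eps u_\eps)+\partial_xE_\eps=0$. Frequent collisions cool the gas. One therefore expects a monokinetic limit $\rho\,\delta(v-u)$, governed by the pressureless Euler system
\begin{equation}\label{euler}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2)=0 .
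\end{equation}

Jabin and Rey \cite{JR} justified this limit for fixed $\alpha$. Their data have uniformly bounded velocity moments of every order, a uniformly bounded moment in $x$, and a uniformly bounded $L^p$ norm for some $p>1$. They show that every weak limit is monokinetic, solves \eqref{euler}, and satisfies the Oleinik condition
\begin{equation}\label{oleinik}
u(t,x)-u(t,y)\le\frac{x-y}{t}\qquad\text{for $\rho(t)$-a.e. }x\ge y .
\end{equation}
Their proof is by compactness and gives no rate. The limit is identified for well prepared data.

We refer to \cite{CHMR} for a survey of granular hydrodynamic limits. A nearly elastic, perturbative regime is treated in \cite{ALT}. For a model with local alignment, convergence to smooth pressureless flows is proved in \cite{KV}.

The aim of this article is to determine the error in this limit: its optimal size for general data, and its leading term for continuous data. The equilibria are Dirac masses and $\rho$ itself develops Dirac masses, so there is no smooth state around which to perform a Hilbert expansion. We compare instead a second primitive of $\rho_\eps$ with the variational formula for \eqref{euler}.

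\subsection{The Collision Operator}

Put $b=(1-\alpha)/2$. A collision changes $(v,w)$ into $v'=v-b(v-w)$ and $w'=w+b(v-w)$. The symmetric bilinear operator $\Q=\Q_\alpha$ is defined by
\begin{equation}\label{weak}
\int\Q(f,g)\,\psi\,dv=\frac12\iint|v-w|\,f(v)g(w)\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\,dv\,dw .
\end{equation}
We write
\[
\Delta_b\psi(v,w)=\psi(v)+\psi(w)-\psi(v')-\psi(w'),\qquad \Delta=\Delta_{1/2}.
\]
If $\psi$ is convex, then $b\mapsto\Delta_b\psi$ is concave and vanishes at $0$. Hence
\begin{equation}\label{kappa}
\frac1\eps\,\Delta_b\psi\ \ge\ \frac1\kappa\,\Delta\psi\ \ge\ 0,\qquad\text{where}\quad\kappa=\frac{\eps}{1-\alpha}.
\end{equation}
In particular collisions decrease all convex functions of $v$, a property already used in \cite{JR}.

By a \emph{solution} on $[0,T]$ we mean a nonnegative distributional solution $f\in C([0,T];L^1(\R^2))$ of mass $1$ such that, for every $k\geq0$,
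\begin{equation}\label{class}
\sup_{t\le T}\iint(x^2+|v|^k)\,f\,dx\,dv<\infty,\qquad \int(1+|v|^k)\,f\,dv\in L^2((0,T)\times\R).
\end{equation}
These conditions only serve to justify the computations, and they need not be uniform in $\eps$. The solutions considered in \cite{JR} have these moments and belong to $L^\infty_tL^p_{x,v}$ for some $p>2$, so they satisfy \eqref{class} by H\"older's inequality. As in \cite{JR}, we take the solutions as given and do not address global existence for large data.

\subsection{Pressureless Euler: The Hopf formula}

We measure the gas through its potential
\[
U_\eps(t,z)=\int_\R(z-x)_+\,\rho_\eps(t,x)\,dx ,
\]
where $a_\pm=\max(\pm a,0)$. By the conservation laws,
\begin{equation}\label{hessian}
\partial_z^2U_\eps=\rho_\eps,\qquad\partial_t\partial_zU_\eps=-\rho_\eps u_\eps,\qquad\partial_t^2U_\eps=E_\eps .
\end{equation}

Given data $(\rho^0,u^0)$, let $X^0:(0,1)\to\R$ be the quantile function of $\rho^0$ and let $V^0=u^0\circ X^0$. Define
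\begin{equation}\label{hopf}
\Ub(t,z)=\max_{0\le m\le1}\int_0^m\big(z-X^0-tV^0\big)\,dm' .
\end{equation}
The \emph{sticky solution} is given by $\rho=\partial_z^2\Ub$ and $\rho u=-\partial_t\partial_z\Ub$. This description of the limit of sticky particles goes back to \cite{ERS,BG}, and was established for all data with finite second moments in \cite{NS}. See \cite{HW} for uniqueness under \eqref{oleinik} and an initial energy condition. Lemma \ref{lemhopf} below proves the properties that we need, for data which are merely integrable.

If $\rho^0$ is a function, \eqref{hopf} reads
\begin{equation}\label{hopf2}
\Ub(t,z)=\max_{y\in[-\infty,\infty]}\int_{-\infty}^y\big(z-x-tu^0(x)\big)\rho^0(x)\,dx .
\end{equation}
We denote by $\Y(t,z)$ the set of maximizers in \eqref{hopf2}.

\subsection{Main Results}

Consider first a fixed continuous datum $f^0$ with
\begin{equation}\label{decay}
0\le f^0(x,v)\le C\,(1+|v|)^{-8}.
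\end{equation}
For $y$ with $\rho^0(y)>0$, let $g_y$ solve the space homogeneous problem
\begin{equation}\label{hom}
\partial_\tau g_y=\Q(g_y,g_y),\qquad g_y(0,v)=f^0(y,v).
\end{equation}
The total impulse exerted by the pressure while this gas cools is
\[
\Pi(y)=\int_0^\infty\!\!\int_\R|v-u^0(y)|^2\,g_y(\tau,v)\,dv\,d\tau .
\]
We check in Section \ref{seclayer} that it is well defined, positive and finite. Let $\Omega$ be the open set of those $(t,z)\in(0,T)\times\R$ for which $\Y(t,z)\subset\{y\in\R:\rho^0(y)>0\}$. If $\rho^0>0$ and $u^0$ is bounded, then $\Omega=(0,T)\times\R$.

\begin{theorem}[First order expansion]\label{thmexp}
Fix $\alpha\in[0,1)$ and $T>0$. Let $f_\eps$ be solutions on $[0,T]$ with the same continuous datum $f^0$ satisfying \eqref{decay}. Then, at every point of $\Omega$ and in $L^1_{loc}(\Omega)$,
\[
\lim_{\eps\to0}\frac{U_\eps-\Ub}{\eps}=U_1,\qquad U_1(t,z)=t\sup_{y\in\Y(t,z)}\Pi(y)>0 .
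\]
Consequently, if $(\rho,u)$ is the sticky solution, then in $\mathcal D'(\Omega)$
\begin{align*}
\rho_\eps&=\rho+\eps\,\partial_z^2U_1+o(\eps),\\
\rho_\eps u_\eps&=\rho u-\eps\,\partial_t\partial_zU_1+o(\eps),\\
E_\eps&=\rho u^2+\eps\,\partial_t^2U_1+o(\eps).
\end{align*}
\end{theorem}

\begin{remark}
No assumption is made on the number or the structure of the shocks. The function $U_1$ is the first variation of \eqref{hopf2} when $\rho^0u^0$ is replaced by $\rho^0u^0-\eps\,\partial_x\Pi$. Thus neither the shocks nor a viscosity contribute at order $\eps$. The whole correction is an initial slip, of the kind described by Grad \cite{Grad} for elastic gases. For a local Maxwellian of temperature $\theta^0$, scaling shows that $\Pi$ is a constant, depending on $\alpha$, times $\sqrt{\theta^0}$.
\end{remark}

The next result requires no regularity and holds for each value of $\eps$ and $\alpha$. We denote by $\Ub_\eps$ the function \eqref{hopf} built from the density and mean velocity of $f_\eps^0$.

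\begin{theorem}[Optimal error]\label{thmrate}
Let $1<q\le\infty$. There is a constant $C_q$, depending only on $q$, such that every solution satisfies
\begin{equation}\label{rate}
0\le U_\eps(t,z)-\Ub_\eps(t,z)\le C_q\,\kappa^{1-1/q}\,\|x+tv\|_{L^q(f_\eps^0\,dx\,dv)}
\end{equation}
for all $t\in[0,T]$ and $z\in\R$.

Conversely, let $1\le q\le\infty$ and let $\eps,\alpha$ be such that $\kappa\le1$. Then there exist a bounded, compactly supported solution on $[0,1]$ and a point $z$ with
\[
\|x+v\|_{L^q(f^0_\eps\,dx\,dv)}\le7,\qquad (U_\eps-\Ub_\eps)(1,z)\ge\kappa^{1-1/q}/384 .
\]
\end{theorem}

The case $q=1$ shows that bounded first moments do not force $U_\eps-\Ub_\eps\to0$. Uniform integrability does. This gives the following statement, which contains the main theorem of \cite{JR}.

\begin{theorem}[The endpoint]\label{thmlimit}
Let $f_\eps$ be solutions on $[0,T]$, where $\alpha$ may depend on $\eps$. Assume that $\kappa\to0$ and
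\begin{equation}\label{ui}
\lim_{R\to\infty}\ \sup_\eps\iint(|x|+|v|-R)_+\,f_\eps^0\,dx\,dv=0 .
\end{equation}
Then $U_\eps-\Ub_\eps\to0$ locally uniformly. Every weak-$*$ limit of $f_\eps$ equals $\rho\,\delta(v-u)$ for a.e.\ $t$, where $(\rho,u)$ satisfies \eqref{euler} and \eqref{oleinik} for $t>0$.

If moreover $(\rho^0_\eps,\rho^0_\eps u^0_\eps)\rightharpoonup(\rho^0,\rho^0u^0)$ and $\rho^0$ has no atoms, then the whole family converges, and $(\rho,u)$ is the sticky solution with data $(\rho^0,u^0)$.
\end{theorem}

Section \ref{secfunc} contains the central estimate, Theorem \ref{thmlocal}. It bounds the error in terms of the velocities found in a portion of gas of mass $\kappa$. Theorems \ref{thmrate} and \ref{thmlimit} are proved in Section \ref{seclimit}. In Section \ref{secexp} we apply Theorem \ref{thmlocal} at the end of the initial layer, when the gas is already cold, and obtain Theorem \ref{thmexp}.

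\section{Dissipative Functionals in the mass variable}\label{secfunc}

\subsection{Basic Definitions}

In this section $f$ is a solution, and we drop the index $\eps$. Fix $t_*\in(0,T]$ and $z\in\R$. For $t\le t_*$ set
\[
\xi=x-z+(t_*-t)v,\qquad\zeta=x-z+(t_*-t)w .
\]
Thus $\xi$ is the position relative to $z$ that a particle would reach at time $t_*$ without further collisions. It is constant along free transport. Define
\[
M(t,x)=\int_{-\infty}^x\!\int_\R f\,dv\,dx',\qquad S(t,x)=\int_{-\infty}^x\!\int_\R\xi f\,dv\,dx' .
\]
Both functions are bounded and continuous, and are continuous in $t$ uniformly in $x$. The map $M(t,\cdot)$ sends $\rho(t)$ to the Lebesgue measure on $[0,1]$. We may write $S(t,x)=\Sm(t,M(t,x))$, with $\Sm(t,\cdot)$ continuous on $[0,1]$. By definition,
\begin{equation}\label{US}
U(t_*,z)=-S(t_*,z)=\max_m\big(-\Sm(t_*,m)\big),\qquad\Ub(t_*,z)=\max_m\big(-\Sm(0,m)\big).
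\end{equation}

Crossings of particles are counted by the measure
\[
d\nu=(v-w)_+\,f(t,x,v)\,f(t,x,w)\,dv\,dw\,dx\,dt,\qquad 0<t<t_* .
\]
We have $\xi>\zeta$ almost everywhere for $\nu$. By \eqref{class}, all powers $(v-w)^k$, $k\geq0$, are $\nu$-integrable. We write $\int_{[0,t]}\dots d\nu$ for the integral over times up to $t$.

Let $H(m,S,\xi)$ be continuous, convex in $\xi$ and $C^1$ in $(m,S)$. Assume that $|H|+|H_m|+|H_S|\le C(1+\xi^2)$ on the range of $(M,S)$. We abbreviate $H(M(t,x),S(t,x),\xi)$ as $H(\xi)$, and put
\[
P_H=H_m(\xi)-H_m(\zeta)+\zeta H_S(\xi)-\xi H_S(\zeta).
\]
We call $H$ \emph{admissible} if, in addition, $P_H\le C(1+(v-w)^4)$ for $v>w$.

\begin{lemma}\label{lembalance}
If $H$ is admissible, then
\begin{equation}\label{balance}
\partial_t\int Hf\,dv+\partial_x\int vHf\,dv=\iint_{v>w}(v-w)\Big(P_H-\frac1\eps\Delta_bH(\xi,\zeta)\Big)f(v)f(w)\,dv\,dw .
\end{equation}
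The right-hand side is integrable. The identity may be integrated in $x$ with no contribution from infinity.
\end{lemma}

\begin{proof}
The local conservation of $\int f\,dv$ and $\int\xi f\,dv$ gives
\[
(\partial_t+v\partial_x)M=\int(v-w)f(w)\,dw,\qquad(\partial_t+v\partial_x)S=\int(v-w)\,\zeta f(w)\,dw .
\]
By \eqref{class}, $M,S\in H^1_{loc}$ and $\Q(f,f)\in L^1$. So $M$, $S$ and $f$ are absolutely continuous on almost every free trajectory. The chain rule yields
\[
(\partial_t+v\partial_x)(Hf)=f(v)\int(v-w)\big(H_m(\xi)+\zeta H_S(\xi)\big)f(w)\,dw+\frac1\eps H\,\Q(f,f).
\]
All terms are integrable in $(t,x,v)$ for bounded $x$. Integrate in $v$, exchange $v$ and $w$ where $v<w$, and use \eqref{weak}. This gives \eqref{balance}.

Now multiply by a cutoff $\chi(x/R)$ increasing to $1$. The flux term tends to $0$ because $|vH|f/(1+|x|)$ is integrable. The positive part of the right-hand side is integrable, and $Hf\in L^\infty_tL^1_{x,v}$. Monotone convergence gives the remaining assertions.
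\end{proof}

Take $H=W(m)\xi$ with $W$ nonincreasing. Then $\Delta_bH=0$ and $P_H=W'(M)(\xi-\zeta)\le0$. Letting $W$ tend to $\ind_{[0,m]}$ and using \eqref{US}, we find that
\begin{equation}\label{mono}
t\mapsto\Sm(t,m)\ \text{ is nonincreasing},\qquad\text{and}\qquad U\ge\Ub .
\end{equation}

\subsection{Dissipation properties}

The following lemma is a version of the interaction estimate of Bony \cite{Bony}.

\begin{lemma}\label{lembony}
Let $H^\pm\ge0$ be admissible, with $H^+=0$ for $\xi\le0$ and $H^-=0$ for $\xi\ge0$. Then
\[
\int_{[0,t]}H^+(\xi)H^-(\zeta)\,d\nu\le N^+(t)N^-(t),\qquad N^\pm(t)=\iint H^\pm f\Big|_{t=0}+\int_{[0,t]}(P_{H^\pm})_+\,d\nu .
\]
\end{lemma}

\begin{proof}
Write \eqref{balance} as $\partial_tA^\pm+\partial_xJ^\pm=\Sigma^\pm$, and let $G=\int_{-\infty}^xA^+$. The function $G$ is bounded and continuous in $x$, and $A^\pm,J^\pm\in L^2_{loc}$. Mollification and the cutoff used above therefore give
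\[
\frac d{dt}\int GA^-\,dx=-\int(J^+A^--A^+J^-)\,dx+\int\Big(A^-\!\int_{-\infty}^x\!\Sigma^++G\,\Sigma^-\Big)dx .
\]
We have $J^+A^--A^+J^-=\iint(v-w)H^+(\xi)H^-(\zeta)f(v)f(w)\,dv\,dw$, and only $v>w$ contributes. Since $\int A^\pm dx\le N^\pm$, the last term is at most $(N^+N^-)'$. Finally $\int GA^-dx$ is nonnegative, and initially at most $N^+(0)N^-(0)$. Integrating in time concludes the proof.
\end{proof}

This already gives a rough bound, which is enough for Theorem \ref{thmlimit}.

\begin{proposition}\label{propL1}
Let $\|\cdot\|$ denote the norm of $L^1(f^0dx\,dv)$, with $\xi$ evaluated at $t=0$. For every $R>0$,
\[
(U-\Ub)^2(t_*,z)\le2\,\|\xi\|\,\big(\kappa R+\|(|\xi|-R)_+\|\big).
\]
\end{proposition}

\begin{proof}
Take $H=W(S)\xi_+$ with $W(S)=(-\Ub(t_*,z)-S)_+$, after approximating $W$ by nonnegative $C^1$ functions with $|W'|\le1$. Then $P_H=-W'\xi_+\zeta_-\le\xi_+\zeta_-$. By \eqref{US}, $H$ vanishes at $t=0$. At time $t_*$, the function $S$ increases on $(z,\infty)$ from $-U$ to $S(t_*,\infty)=S(0,\infty)\ge-\Ub$. Hence
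\[
\frac12(U-\Ub)^2=\int_z^\infty W(S)\,\partial_xS\,dx\,\Big|_{t=t_*}\le\int\xi_+\zeta_-\,d\nu .
\]
Next we use
\[
\xi_+\zeta_-\le R\min(\xi_+,\zeta_-)+(\xi-R)_+\,\zeta_-+\xi_+\,(\zeta_--R)_+ .
\]
For $H=\xi_+$ we have $\Delta H=\min(\xi_+,\zeta_-)$. So \eqref{balance} and \eqref{kappa} bound the integral of the first term by $\kappa R\|\xi\|$. Lemma \ref{lembony} bounds the integrals of the other two.
\end{proof}

For the sharp bound we use convex functions of the ratio of $\xi$ to a shift of $S$. Fix $1<p\le2$, and set
\[
c=\tfrac14\big(1-(3/4)^{p-1}\big),\qquad\mu=\frac c{24},\qquad h_\pm(r)=\int_0^{r_\pm}a^{p-1}e^{-2\mu/a}\,da,\qquad h=h_++h_- .
\]
These functions are convex with bounded second derivatives. They satisfy $h(r)\le|r|^p$ and $|r|\le1+Ch(r)$. Until the end of this section, constants depend only on $p$. The flatness of $h$ at $0$ is what allows us to localize in mass, through the next inequality.

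\begin{lemma}\label{lemalg}
For all $r>s$ and either sign,
\begin{equation}\label{alg}
\mu\,|h_\pm(r)-h_\pm(s)|-rs\,\big(h_\pm'(r)-h_\pm'(s)\big)\le\frac14\,\Delta h(r,s)+C\,h_+(r)\,h_-(s).
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry $(r,s)\mapsto(-s,-r)$, it suffices to treat $h_+$. Call the left-hand side $P$. It vanishes if $r\le0$, so let $r>0$. For $a>0$ and $0\le\lambda\le1$,
\begin{equation}\label{hprop}
a^2h''(a)\ge2\mu h'(a),\qquad h'(\lambda a)\le\lambda^{p-1}h'(a),\qquad a^2h'(a)\le(3a+2\mu)h(a).
\end{equation}
The last inequality follows by integrating $(a^2h')'=((p+1)a+2\mu)h'$.

\smallskip
\noindent{\bf Case 1: $s\ge r/2$.} For $a\in[s,r]$ we have $a^2\le2rs$, so $\mu h'(a)\le rs\,h''(a)$. Integrating in $a$ gives $P\le0$.

\smallskip
In the other cases $s<r/2$. Since $\Delta h_+(r,s)$ is nonincreasing in $s<r$,
\begin{equation}\label{coercive}
\Delta h_+(r,s)\ge\Delta h_+(r,r/2)=\int_{3r/4}^r\big(h'(a)-h'(a-r/4)\big)\,da\ge4c\,\big(h(r)-h(3r/4)\big)\ge c\,h(r).
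\end{equation}
Here we used $a-r/4\le3a/4$, then \eqref{hprop}, and finally convexity.

\smallskip
\noindent{\bf Case 2: $0\le s<r/2$.} Then $P\le\mu h(r)\le\frac14\Delta h$ by \eqref{coercive}.

\smallskip
\noindent{\bf Case 3: $s<0$.} Let $a=\min(r,|s|)$ and $A=\max(r,|s|)$. By \eqref{hprop},
\[
P\le\mu h(A)+aA\,h'(A)\le3(\mu+a)\,h(A).
\]
By \eqref{coercive} and its analogue for $h_-$, we have $\Delta h\ge c\,h(A)$. If $a\le\mu$, then $P\le6\mu h(A)\le\frac14\Delta h$. If $a>\mu$, then $a\le\mu h(a)/h(\mu)$, so $P\le Ch(a)h(A)=Ch_+(r)h_-(s)$.
\end{proof}

\subsection{The connection with sticky particles}

Define the local size of $\xi$ around the mass level $m\in[0,1]$ by
\[
\sigma(t,m)=\Big(\frac1\kappa\iint_{|M(t,x)-m|\le\kappa}|\xi|^pf(t,x,v)\,dx\,dv\Big)^{1/p}.
\]

\begin{theorem}\label{thmlocal}
For $1<p\le2$ there is $K=K(p)$ such that, for every $t_0\in[0,t_*)$,
\begin{equation}\label{local}
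\max_{0\le m\le1}\big(-\Sm(t_0,m)\big)\ \le\ U(t_*,z)\ \le\ \max_{0\le m\le1}\big(-\Sm(t_0,m)+K\kappa\,\sigma(t_0,m)\big).
\end{equation}
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{US} and \eqref{mono}. For the upper bound we may take $t_0=0$. Let $c_0$ be any number larger than the right-hand side, and put $Z=c_0+S$. Then $c_0>0$ and
\begin{equation}\label{start}
c_0+\Sm(0,m)>K\kappa\,\sigma(0,m)\qquad\text{for all }m\in[0,1].
\end{equation}
We show that $Z$ stays positive. This suffices, since $Z(t_*,z)=c_0-U(t_*,z)$.

Let $[0,t_1]\subset[0,t_*]$ be any interval on which $\inf Z>0$. On it define
\[
r=\frac{\kappa\xi}Z,\qquad s=\frac{\kappa\zeta}Z,\qquad\phi_j(m)=\frac1{\cosh(\mu(m/\kappa-j))},\qquad H_j^\pm=\frac1\kappa\,\phi_j(M)\,h_\pm(r),
\]
for $j\in\mathbb Z$. Note that $\kappa|\phi_j'|\le\mu\phi_j$. With $I_j=[j\kappa,(j+1)\kappa)$ we have
\[
\ind_{I_j}\le C\phi_j^2\le C\phi_j\le C'\sum_ie^{-\mu|i-j|}\,\ind_{I_i}.
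\]
So, for every positive measure $\lambda$,
\begin{equation}\label{compare}
\sup_j\lambda(I_j),\quad\sup_j\int\phi_j\,d\lambda\quad\text{and}\quad\sup_j\int\phi_j^2\,d\lambda\quad\text{are comparable.}
\end{equation}
We follow the three quantities
\begin{gather*}
\mathcal L_j(t)=\frac1\kappa\iint\phi_j(M)\,h(r)\,f\,dx\,dv,\qquad D_j(t)=\frac1{\kappa^2}\int_{[0,t]}\phi_j(M)\,\Delta h(r,s)\,d\nu,\\
B(t)=\sup_j\frac1{\kappa^2}\int_{[0,t]}\phi_j(M)\,h_+(r)h_-(s)\,d\nu .
\end{gather*}
We have $\Delta h(r,s)\le C(r-s)^2$ and $h_+(r)h_-(s)\le(r-s)^{2p}$. Hence $D_j$ and $B$ are finite and continuous on $[0,t_1]$, and $B(0)=0$.

\medskip
\noindent{\bf Step 1: The initial value.} Let $K\ge2$. If $|m'-m|\le\kappa$, H\"older's inequality gives $|\Sm(0,m')-\Sm(0,m)|\le\kappa\sigma(0,m)$. By \eqref{start}, $Z(0,x)\ge\frac12(c_0+\Sm(0,m))$ wherever $|M(0,x)-m|\le\kappa$. Therefore
\[
\frac1\kappa\iint_{|M-m|\le\kappa}h(r)f^0\,dx\,dv\le\Big(\frac{2\kappa\,\sigma(0,m)}{c_0+\Sm(0,m)}\Big)^p\le\Big(\frac2K\Big)^p .
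\]
By \eqref{compare}, $\sup_j\mathcal L_j(0)\le\beta$, where $\beta=CK^{-p}$.

\medskip
\noindent{\bf Step 2: Dissipation.} A direct computation and Lemma \ref{lemalg} give
\begin{equation}\label{PH}
\begin{split}
\kappa^2P_{H_j^\pm}&=\kappa\phi_j'\,\big(h_\pm(r)-h_\pm(s)\big)-\phi_j\,rs\,\big(h'_\pm(r)-h'_\pm(s)\big)\\
&\le\phi_j\,\Big(\frac14\Delta h(r,s)+Ch_+(r)h_-(s)\Big).
\end{split}
\end{equation}
In particular $H_j^\pm$ is admissible on $[0,t_1]$. Adding the two balances \eqref{balance} and using \eqref{kappa}, we obtain
\begin{equation}\label{energy}
\mathcal L_j(t)+\frac12D_j(t)\le\beta+CB(t).
\end{equation}

\medskip
\noindent{\bf Step 3: The remaining crossings.} Apply Lemma \ref{lembony} to $H_j^\pm$. By \eqref{PH} and \eqref{energy}, $N^\pm\le C(\beta+B)$. Hence
\[
\frac1{\kappa^2}\int_{[0,t]}\phi_j^2(M)\,h_+(r)h_-(s)\,d\nu\le C(\beta+B(t))^2 .
\]
Taking the supremum in $j$ and using \eqref{compare} gives
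\[
B(t)\le C_1\,(\beta+B(t))^2 .
\]
Fix $K$ so large that $4C_1\beta<1$. Then the continuous function $B$ cannot take the value $\beta$. Thus $B<\beta$, and $\sup_j\mathcal L_j\le C$ on $[0,t_1]$.

\medskip
\noindent{\bf Step 4: A Harnack inequality.} At most $1+1/\kappa$ intervals $I_j$ meet $[0,1]$, so $\iint h(r)f\le C(1+\kappa)$. It follows that
\[
\int_\R|\partial_x\log Z|\,dx\le\frac1\kappa\iint|r|\,f\,dx\,dv\le C\Big(1+\frac1\kappa\Big).
\]
Since $Z(t,-\infty)=c_0$, we get $Z\ge c_0\,e^{-C(1+1/\kappa)}$ on $[0,t_1]$. This bound does not depend on $t_1$. The function $t\mapsto\inf_xZ(t,x)$ is continuous, and is positive at $t=0$ by \eqref{start}. It is therefore positive on all of $[0,t_*]$.
\end{proof}

\section{Hydrodynamic Limit: Proof of Theorems \ref{thmrate} and \ref{thmlimit}}\label{seclimit}

\subsection{Proof of Theorem \ref{thmrate}}

We keep the notation of Section \ref{secfunc}.

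\medskip
\noindent{\bf Step 1: The estimate.} There is nothing to prove at time $0$, and the lower bound is \eqref{mono}. Let $p=\min(q,2)$, $L=\|x+t_*v\|_{L^q(f^0)}$ and $R=\kappa^{-1/q}L$. The set defining $\sigma$ has mass at most $2\kappa$, so H\"older's inequality gives $\sigma(0,m)\le2|z|+2R$. If $|z|\le R$, Theorem \ref{thmlocal} yields $U-\Ub\le4K\kappa R$, which is \eqref{rate}.

Suppose that $|z|>R$. Lemma \ref{lembalance} gives $U\le\iint\xi_-f^0$. Taking $m=0$ and $m=1$ in \eqref{US} gives $\Ub\ge\max(0,-\iint\xi f^0)$. Hence
\[
U-\Ub\le\min\Big(\iint\xi_-f^0,\iint\xi_+f^0\Big)\le\iint(|x+t_*v|-R)_+f^0\le\kappa^{1-1/q}L .
\]

\medskip
\noindent{\bf Step 2: Construction of the example.} Consider a bounded, compactly supported datum with $|v|\le V$ on its support. The usual contraction argument in $L^\infty$ gives a nonnegative local solution with velocities in $[-V,V]$. It continues as long as it stays bounded.

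Let $\ell(v)=\int|v-w|f(w)\,dw$, so that $\ell\le2V^2\|f\|_\infty$ for $|v|\le V$. The loss term is $\ell f$. The gain term is
\[
\frac1{(1-b)^2}\int|v-w|\,f\Big(\frac{v-bw}{1-b}\Big)f(w)\,dw\le(1+6b)\,\|f\|_\infty\,\ell .
\]
Let $n$ solve $n'=6V^2n^2/\kappa$ with $n(0)=\|f^0\|_\infty$. Gronwall's lemma for $\|(f-n)_+\|_\infty$ gives $f\le n$. So the lifespan is at least $\kappa/(6V^2\|f^0\|_\infty)$.

Now let $\delta=\kappa/8$, $V=\delta^{-1/q}\ge1$, and
\[
f^0=\frac\delta{2V^2}\,\ind_{[-4V,-3V]}(x)\,\ind_{[-V,V]}(v)+\frac{1-\delta}{2\delta}\,\ind_{[0,1]}(x)\,\ind_{[-\delta,\delta]}(v).
\]
Each term generates a solution with lifespan at least $8/3$. Up to time $1$ their supports lie in $\{x\le-2V\}$ and $\{x\ge-\delta\}$ respectively. Their sum is thus a solution on $[0,1]$. It has mass $1$, and $\|x+v\|_{L^q(f^0)}\le5+2$.

\medskip
\noindent{\bf Step 3: The lower bound.} Take $t_*=1$ and $z=-4V$. Since $u^0=0$, we have $\Ub(1,z)=0$. Only the first term of $f^0$ meets $\{\xi<0\}$. On its support $M\le\delta$, and
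\[
\iint\xi_-f^0=\frac{\delta V}{12},\qquad\iint\xi_-^2f^0=\frac{\delta V^2}{24}.
\]
Lemma \ref{lembalance} with $H=m\,\xi_-$ gives $\int(\zeta_--\xi_-)\,d\nu\le\delta^2V/12$. For $H=\xi_-^2$, convexity gives
\[
\frac1\eps\Delta_bH\le\frac b\eps(\xi-\zeta)\big(H'(\xi)-H'(\zeta)\big)\le\frac{2V}\kappa(\zeta_--\xi_-).
\]
Therefore
\[
\int(z-x)_+^2\,\rho(1,x)\,dx\ge\frac{\delta V^2}{24}-\frac{\delta^2V^2}{6\kappa}=\frac{\delta V^2}{48}.
\]
On the support of $\rho(1)$ we have $z-x\le V$. Thus $U(1,z)\ge\delta V/48\ge\kappa^{1-1/q}/384$. \qed

\subsection{The Hopf formula for integrable data}

In the next lemma $V^0$ need not be a function of $X^0$. The proof follows the Lagrangian approach of \cite{NS}; see also \cite{AT} for the motion of quantiles.

\begin{lemma}\label{lemhopf}
Let $X^0,V^0\in L^1(0,1)$, with $X^0$ nondecreasing, and define $\Ub$ by \eqref{hopf}. There are probability measures $\rho(t)$ and a function $u$ satisfying \eqref{oleinik} such that
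\[
\partial_z^2\Ub=\rho,\qquad\partial_t\partial_z\Ub=-\rho u,\qquad\partial_t^2\Ub=\rho u^2
\]
as locally finite measures on $(0,\infty)\times\R$. In particular \eqref{euler} holds.
\end{lemma}

\begin{proof}
Let $X(t,\cdot)$ be the derivative of the convex envelope of $m\mapsto\int_0^m(X^0+tV^0)$. By Legendre duality,
\begin{equation}\label{legendre}
\Ub(t,z)=\int_0^1(z-X(t,m))_+\,dm .
\end{equation}
So $\rho(t)=\partial_z^2\Ub$ is the image of $dm$ under $X(t,\cdot)$. If $z$ is not an atom of $\rho(t)$, the maximizer in \eqref{hopf} is unique and equals $|\{X<z\}|$. For such $z$,
\begin{equation}\label{dtU}
\partial_t\Ub=-\int_0^1V^0\,\ind_{X<z}\,dm,\qquad\int_0^1(X^0+tV^0-X)\,\ind_{X<z}\,dm=0 .
\end{equation}
Define $u$ by the conditional expectation $u(t,X)=\mathbb E[V^0\,|\,X]$ on $(0,1)$. Then $\partial_t\partial_z\Ub=-\rho u$. Moreover $X-t\,u(t,X)=\mathbb E[X^0\,|\,X]$, which is nondecreasing in $m$. This is \eqref{oleinik}.

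We claim that $\partial_tX=u(t,X)$. Convolve $\rho$ and $\rho u$ in $z$ with a Gaussian. The quantiles of the smoothed density move with the ratio of the smoothed momentum to the smoothed density. By Jensen's inequality and $V^0\in L^1$, their velocities are uniformly integrable in $(t,m)$ on bounded time intervals. Removing the smoothing, we find that $\partial_tX$ is integrable there. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. Hence $\partial_tX$ is a function of $(t,X)$. Differentiating \eqref{legendre} in $t$ identifies this function with $u$.

It follows from the claim and \eqref{oleinik} that $t\mapsto(X(t,m)-X(t,m'))/t$ is monotone for almost all $m,m'$. Fix such an $m'$ and a compact set $\mathcal K\subset(0,\infty)\times\R$. At the times when $(t,X(t,m))\in\mathcal K$, this monotone function is bounded independently of $m$. Consequently
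\[
\int|\partial_tX(t,m)|\,\ind_{\mathcal K}(t,X(t,m))\,dt\le C_{\mathcal K}\qquad\text{for a.e. }m .
\]
We may therefore differentiate the first identity in \eqref{dtU} under the integral, in the sense of distributions. We obtain $\partial_t^2\Ub=\int_0^1V^0\,u(t,X)\,\delta(z-X)\,dm=\rho u^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmlimit}}

Proposition \ref{propL1} with $R=\kappa^{-1/2}$, together with \eqref{ui}, shows that $U_\eps-\Ub_\eps\to0$ locally uniformly.

Let $f$ be a weak-$*$ limit of $f_\eps$. By \eqref{ui} and Jensen's inequality, the functions $X^0_\eps$ and $V_\eps^0$ are uniformly integrable on $(0,1)$. Along a further subsequence they converge weakly in $L^1$ to some $X^0$ and $V^0$, and their primitives converge uniformly. So $\Ub_\eps$ and $U_\eps$ converge locally uniformly to the function $\Ub$ of Lemma \ref{lemhopf}.

By convexity, $\iint(|v|-R)_+f_\eps$ is nonincreasing in time, so no mass or momentum is lost at large velocities. From \eqref{hessian}, Lemma \ref{lemhopf} and Fatou's lemma we obtain, for $t>0$,
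\[
\int f\,dv=\rho,\qquad\int vf\,dv=\rho u,\qquad\int v^2f\,dv\le\partial_t^2\Ub=\rho u^2 .
\]
Hence $\int(v-u)^2f\,dv=0$, that is, $f=\rho\,\delta(v-u)$.

Finally, suppose that $(\rho^0_\eps,\rho^0_\eps u^0_\eps)\rightharpoonup(\rho^0,\rho^0u^0)$. Then $X^0$ is the quantile function of $\rho^0$, and $X_\eps^0\to X^0$ almost everywhere. Thus $\rho^0u^0$ is the image of $V^0dm$ under $X^0$. If $\rho^0$ has no atoms, then $X^0$ is injective, and so $V^0=u^0\circ X^0$. This determines the limit. \qed

\section{The First Order Term: Proof of Theorem \ref{thmexp}}\label{secexp}

From now on $\alpha$ is fixed, and $f^0$ is continuous and satisfies \eqref{decay}. In particular $\rho^0$ and $\rho^0u^0$ are continuous.

\subsection{The initial layer}\label{seclayer}

By \cite[Theorem 1.4]{ABCL}, for every nonnegative datum in $L^1((1+v^2)dv)$, problem \eqref{hom} has a global nonnegative weak solution which is bounded in that space and conserves mass and momentum. Testing with convex Lipschitz functions increasing to $v^4$ shows that $\int v^4g_y\,dv$ stays below its initial value. Uniqueness then follows from \eqref{stab} below.

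Define the temperature $\theta_y$ by $\rho^0(y)\,\theta_y(\tau)=\int|v-u^0(y)|^2g_y\,dv$. By \eqref{weak} and Jensen's inequality,
\[
\rho^0\,\theta_y'=-\frac{1-\alpha^2}4\iint|v-w|^3g_y(v)g_y(w)\,dv\,dw\le-\frac{1-\alpha^2}4\,(\rho^0)^2\,(2\theta_y)^{3/2}.
\]
This gives the upper bound in Haff's law \cite{Haff}, and a bound on $\Pi$:
\begin{equation}\label{haff}
\sqrt{\theta_y(\tau)}\le\frac{C_\alpha}{\rho^0(y)\,\tau},\qquad0<\Pi(y)=\rho^0(y)\int_0^\infty\theta_y\,d\tau\le C_\alpha\sqrt{\theta_y(0)} .
\end{equation}

\begin{lemma}\label{lemlayer}
Let $y_\eps\to y$ with $\rho^0(y)>0$, and set $F_\eps(\tau,x,v)=f_\eps(\eps\tau,y_\eps+\eps x,v)$. For all $\tau_0,L>0$,
\[
\lim_{\eps\to0}\ \sup_{\tau\le\tau_0}\int_{-L}^L\int_\R(1+v^2)\,|F_\eps-g_y|\,dv\,dx=0 .
\]
\end{lemma}

\begin{proof}
The function $F=F_\eps$ solves \eqref{boltz} with Knudsen number $1$. Write $g=g_y$ and $\omega=1+v^2$. Constants may depend on $\tau_0$ and on the constant in \eqref{decay}.

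\medskip
\noindent{\bf Step 1: Local moments.} For $x_0\in\R$ and $\tau\le\tau_0$, let
\[
\eta=\big(x-x_0+2+(\tau_0-\tau)v\big)_+\,(v_+^2+v_+^4).
\]
This function is constant along free transport. It is convex in $v$, being a product of nonnegative, nondecreasing convex functions. Also $v\eta\ge0$, so its flux through $x=x_0+1$ is directed to the right. Hence $\iint_{x<x_0+1}\eta F$ is nonincreasing in $\tau$. By \eqref{decay}, its initial value is at most
\[
C\int_0^\infty(3+\tau_0v)^2(v^2+v^4)(1+v)^{-8}\,dv<\infty .
\]
Negative velocities are treated by symmetry. We conclude that
\begin{equation}\label{locmom}
\sup_{x_0\in\R}\ \sup_{\tau\le\tau_0}\int_{|x-x_0|<1}\int v^2\omega\,F\,dv\,dx\le C .
\end{equation}

\medskip
\noindent{\bf Step 2: The collision terms.} We adapt the weighted $L^1$ argument for the homogeneous Boltzmann equation (see \cite{MW}), so that the constant involves only $g$. Let $d=F-g$, $G=\min(F,g)$ and $\psi=\omega\operatorname{sgn}d$. Since $F+g=|d|+2G$,
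\[
\Q(F,F)-\Q(g,g)=\Q(d_+,d_+)-\Q(d_-,d_-)+2\,\Q(d,G).
\]
We have $|\psi|\le\omega$ and $\omega(v')+\omega(w')\le\omega(v)+\omega(w)$. By \eqref{weak}, the first two terms, with their signs, have nonpositive integrals against $\psi$. The same inequalities applied to the third term give
\begin{equation}\label{stab}
\int\big(\Q(F,F)-\Q(g,g)\big)\psi\,dv\le2\iint|v-w|\,|d(v)|\,G(w)\,\omega(w)\,dv\,dw\le C\int\omega\,|d|\,dv ,
\end{equation}
where we used $G\le g$.

\medskip
\noindent{\bf Step 3: Localization.} For $R\ge1$, let $N(\tau)=\iint e^{-|x|/R}\omega\,|d|\,dv\,dx$. Using \eqref{stab}, the inequality $|v|/R\le1+v^2/R^2$, and \eqref{locmom}, we get
\[
N'\le CN+\frac1{R^2}\iint e^{-|x|/R}\,v^2\omega\,(F+g)\,dv\,dx\le CN+\frac CR .
\]
For fixed $R$, $N(0)\to0$ as $\eps\to0$, by continuity of $f^0$ and dominated convergence. So the upper limit of the quantity in the statement is at most $Ce^{L/R}/R$. Let $R\to\infty$.
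\end{proof}

\subsection{Proof of Theorem \ref{thmexp}}

Fix $(t_*,z)\in\Omega$ and write $\Y=\Y(t_*,z)$. This is a compact subset of $\{\rho^0>0\}$. Differentiating \eqref{hopf2} in $y$ gives
\begin{equation}\label{foot}
y+t_*u^0(y)=z\qquad\text{for }y\in\Y .
\end{equation}
We use the notation of Section \ref{secfunc} with $p=2$, and restore the index $\eps$. The initial functions $M^0=M_\eps(0,\cdot)$ and $\Sm^0=\Sm_\eps(0,\cdot)$ do not depend on $\eps$. The maximizers of $-\Sm^0$ form the set $M^0(\Y)$. Since $\iint\xi^2f_\eps$ is nonincreasing,
\begin{equation}\label{crude}
\kappa\,\sigma_\eps(t,m)\le C\sqrt\eps\qquad\text{for all }t\le t_*,\ m\in[0,1].
\end{equation}
Fix $\tau_0>0$.

\medskip
\noindent{\bf Step 1: The state after the layer.} Let $y_\eps\to y\in\Y$ and $m_\eps=M^0(y_\eps)$. We claim that
\begin{equation}\label{after}
\frac{\Sm^0(m_\eps)-\Sm_\eps(\eps\tau_0,m_\eps)}\eps\longrightarrow t_*\,\rho^0(y)\int_0^{\tau_0}\theta_y\,d\tau,\qquad\sigma_\eps(\eps\tau_0,m_\eps)^2\longrightarrow2t_*^2\,\theta_y(\tau_0).
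\end{equation}
Consider the rescaled functions
\[
\widetilde M_\eps(\tau,x)=\frac{M_\eps(\eps\tau,y_\eps+\eps x)-m_\eps}\eps,\qquad\widetilde S_\eps(\tau,x)=\frac{S_\eps(\eps\tau,y_\eps+\eps x)-\Sm^0(m_\eps)}\eps .
\]
They vanish at $(0,0)$, and
\[
(\partial_x,\partial_\tau)\widetilde M_\eps=\int(1,-v)\,F_\eps\,dv,\qquad(\partial_x,\partial_\tau)\widetilde S_\eps=\int(1,-v)\,\xi F_\eps\,dv .
\]
By \eqref{foot}, $\xi=t_*(v-u^0(y))+o(1)(1+|v|)$, locally uniformly in $(\tau,x)$. Lemma \ref{lemlayer} shows that all four derivatives converge in $L^\infty(0,\tau_0;L^1_{loc})$. The $x$-derivatives control the oscillations in $x$, and the $\tau$-derivatives control the averages over $0<x<1$. Hence, locally uniformly,
\[
\widetilde M_\eps\to\rho^0(y)\big(x-u^0(y)\tau\big),\qquad\widetilde S_\eps\to-t_*\,\rho^0(y)\int_0^\tau\theta_y .
\]
The function $\widetilde M_\eps(\tau_0,\cdot)$ is nondecreasing, so its zeros tend to $u^0(y)\tau_0$. Evaluating $\widetilde S_\eps$ at such a zero gives the first limit in \eqref{after}. For the second, note that
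\[
\sigma_\eps(\eps\tau_0,m_\eps)^2=(1-\alpha)\iint_{|\widetilde M_\eps|\le1/(1-\alpha)}\xi^2F_\eps(\tau_0)\,dx\,dv .
\]
The domain in $x$ tends to an interval of length $2/((1-\alpha)\rho^0(y))$, and Lemma \ref{lemlayer} applies again.

\medskip
\noindent{\bf Step 2: The lower bound.} Let $y\in\Y$ and $m=M^0(y)$. Then $\Ub(t_*,z)=-\Sm^0(m)$, while $U_\eps(t_*,z)\ge-\Sm_\eps(\eps\tau_0,m)$ by \eqref{local}. Apply \eqref{after} with $y_\eps=y$, let $\tau_0\to\infty$, and take the supremum over $y$. This gives
\[
\liminf_{\eps\to0}\frac{(U_\eps-\Ub)(t_*,z)}\eps\ge t_*\sup_\Y\Pi .
\]

\medskip
\noindent{\bf Step 3: The upper bound.} Apply Theorem \ref{thmlocal} with $t_0=\eps\tau_0$. Let $m_\eps$ attain the maximum on the right of \eqref{local}. Since $\Ub(t_*,z)\ge-\Sm^0(m_\eps)$,
\begin{equation}\label{upper}
\frac{(U_\eps-\Ub)(t_*,z)}\eps\le\frac{\Sm^0(m_\eps)-\Sm_\eps(\eps\tau_0,m_\eps)}\eps+\frac K{1-\alpha}\,\sigma_\eps(\eps\tau_0,m_\eps).
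\end{equation}

We locate $m_\eps$. The second moments of $f_\eps(\eps\tau_0)$ are bounded. By the conservation laws, its density and momentum converge weakly to $\rho^0$ and $\rho^0u^0$. As at the end of the proof of Theorem \ref{thmlimit}, the corresponding quantiles and mean velocities converge weakly in $L^1(0,1)$ to $X^0$ and $V^0$. Thus $\Sm_\eps(\eps\tau_0,\cdot)\to\Sm^0$ uniformly. In view of \eqref{crude}, every limit point of $m_\eps$ maximizes $-\Sm^0$.

Since $\rho^0>0$ near $\Y$, every subsequence has a further subsequence along which $m_\eps=M^0(y_\eps)$ with $y_\eps\to y\in\Y$. By \eqref{upper}, \eqref{after} and \eqref{haff},
\[
\limsup_{\eps\to0}\frac{(U_\eps-\Ub)(t_*,z)}\eps\le t_*\sup_\Y\Pi+\frac{C_\alpha\,t_*}{\tau_0\,\min_\Y\rho^0}.
\]
Letting $\tau_0\to\infty$ proves the pointwise limit.

\medskip
\noindent{\bf Step 4: Convergence of the moments.} Let $(t_\eps,z_\eps)\to(t_*,z)\in\Omega$. Apply Theorem \ref{thmlocal} at the point $(t_\eps,z_\eps)$, with $t_0=0$. By \eqref{crude}, the maximizers on the right of \eqref{local} again accumulate in $M^0(\Y)$. Near $\Y$, the density $\rho^0$ is bounded below and $\int\xi^2f^0dv$ is bounded above. So $\sigma_\eps$ stays bounded at these maximizers, and $(U_\eps-\Ub)(t_\eps,z_\eps)=O(\eps)$.

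It follows that $(U_\eps-\Ub)/\eps$ is bounded on every compact subset of $\Omega$ for small $\eps$. Dominated convergence gives the limit in $L^1_{loc}(\Omega)$. The three expansions then follow from \eqref{hessian} and Lemma \ref{lemhopf}. \qed

\end{document}
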